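# A short proof of the Benjamin–Ono approximation for deep water waves with constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ifrim, Rowan, Tataru and Wan proved that gravity waves of amplitude and frequency $\epsilon$, on deep water with constant vorticity, follow the Benjamin–Ono equation for times $T\epsilon^{-2}$. We give a short proof with the same regularity, the same error rate and the same range $T\lesssim|\log\epsilon|$. It uses no normal form, no cubic modified energy, no approximate water wave and no estimate for the linearized water wave flow. The only result on water waves that we quote is local existence.

## 1. Introduction

### 1.1. The theorem

Let $H$ be the Hilbert transform and $P=\frac12(I-iH)$ the projection onto negative frequencies. Call $f$ *holomorphic* if $Pf=f$. In holomorphic coordinates, two-dimensional deep water waves with gravity $g>0$ and constant vorticity $c>0$ are described by holomorphic functions $W(t,\alpha)$, $Q(t,\alpha)$ solving

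$$
\begin{aligned}
&W_t+(1+W_\alpha)F+\tfrac{ic}2W=0,\\
&Q_t+FQ_\alpha-igW+icQ+P\big[|R|^2+c\operatorname{Im}(W\bar R)\big]=0,
\end{aligned}\tag{1}
$$

where

$$
R=\frac{Q_\alpha}{1+W_\alpha},\qquad B=R-\frac{ic}2W,\qquad
F=P\Big[\frac{B}{1+\bar W_\alpha}-\frac{\bar B}{1+W_\alpha}\Big].
$$

This is the system of [7, 8], where $F$ is written $\underline F$. The energy space is $\mathcal H=L^2\times\dot H^{1/2}$. Let $\mathcal X^m$ be the set of holomorphic pairs with $W\in H^m$, $Q\in\dot H^{1/2}$ and $R\in H^{m-1/2}$.

For a real solution of the Benjamin–Ono equation

$$
U_t-\frac{g^2}{c^3}HU_{xx}=cUU_x,\qquad U(0)=U_0,\tag{2}
$$

define the profile

$$
V^\epsilon(t,\alpha)=-2i\epsilon\,(PU)\big(\epsilon^2t,\ \epsilon(\alpha-\tfrac gct)\big).
$$

In the notation of [7], $V^\epsilon=2Y^\epsilon$.

**Theorem 1.** *Let $m\ge3$ be an integer, $\frac1{2m-2}<\delta\le\frac12$ and $L>0$. There is $C=C(m,\delta,L,g,c)$ such that the following holds for all $T>0$ and $0<\epsilon\le e^{-C(1+T)}$. Suppose that $\|U_0\|_{H^3}\le L$, that $(W_0,Q_0)\in\mathcal X^m$, and that at $t=0$*

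$$
\big\|\big(W-V^\epsilon,\ Q-\tfrac gcV^\epsilon\big)\big\|_{\mathcal H}\le L\epsilon^{1+\delta},\tag{3}
$$

$$
\|\partial_\alpha^n(W_\alpha,R)\|_{\mathcal H}\le L\epsilon^{n+3/2}\qquad(0\le n\le m-1).\tag{4}
$$

*Then the solution of (1) exists for $|t|\le T\epsilon^{-2}$. On that interval it satisfies (3) and (4) with $L$ replaced by $e^{C(1+T)}$.*

**Corollary 2.** *Let $m\ge3$, $L>0$ and $\delta=\frac12$. For a suitable $C$, the following hold for all $T>0$ and $0<\epsilon\le e^{-C(1+T)}$.*

*(a) If $\|U_0\|_{H^m}\le L$, then some solution of (1) satisfies the conclusion of Theorem 1. It can be chosen so that the constant in (4) is independent of $T$.*

*(b) Let $(W_0,Q_0)\in\mathcal X^m$ be well prepared, meaning that (4) holds and*

$$
\|(W_0,Q_0)\|_{\mathcal H}\le L\epsilon^{1/2},\qquad \|W_0-\tfrac cgQ_0\|_{\dot H^{1/2}}\le L\epsilon^{3/2}.
$$

*Then the conclusion of Theorem 1 holds for some $U_0$ with $\|U_0\|_{H^m}\le C$.*

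### 1.2. Previous work

Equation (2) was derived formally for this problem by Shrira [10]; see also [5]. Its justification is due to Ifrim, Rowan, Tataru and Wan [7]. Parts (a) and (b) of Corollary 2 contain their two main theorems (Theorems 1.5 and 1.12), and Theorem 1 contains their stability theorem (Theorem 1.16).

To my knowledge, theirs is the only previous proof. It builds a corrected approximate solution of (1), and it refines the cubic energy estimates that Ifrim and Tataru [8] obtained from a normal form. It then applies the modified energy of [8] for the linearized flow along two families of exact solutions, with a bootstrap for each family.

### 1.3. What is new

The contribution is the proof, which has three steps and a single bootstrap.

1. **A quadratic energy estimate suffices.** For long waves, $W_\alpha$ and $R$ have size $\epsilon^2$. The undifferentiated $W$ has size $\epsilon$, but only its derivatives contribute to the growth of the ordinary energy. So that energy already reaches the time scale $\epsilon^{-2}$.
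2. **The comparison is made in the Benjamin–Ono equation.** The slow mode of the exact wave solves (2) up to a small error, and the $L^2$ stability of (2) is one integration by parts.
3. **A conservation law controls the other mode.** Energy minus $g/c$ times momentum is, to sufficient accuracy, the squared error in $Q$ minus the Benjamin–Ono Hamiltonian.

The $T$-independent constant in Corollary 2(a) slightly improves on the polynomial growth noted in [7, Remark 1.7]. For prescribed data our constant in (4) is exponential in $T$, whereas the proof in [7] gives a polynomial one. The theorem statements in [7] leave these constants unspecified.

Several ingredients are borrowed. Lemma 3 rearranges identities of [8], the quadratic energy is of the standard type used in [6, 8], and the linear diagonalization appears in [7]. Steps 2 and 3 adapt ideas from the KdV limit of the Gross–Pitaevskii equation [2, 4]. Everything we need is proved below, except for facts (A) and (B) of the next section.

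## 2. Preliminaries

Measuring length in units of $g/c^2$ and time in units of $1/c$, we may take $g=c=1$. By the symmetry $(W,Q,U)\mapsto(-\bar W,-\bar Q,U)(-t,-\alpha)$, it suffices to treat $t\ge0$.

Write $\|\cdot\|_\sigma$ for the $H^\sigma$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and $|\partial|$ for the multiplier $|\xi|$. Products of holomorphic functions are holomorphic. For holomorphic $f,h\in L^2$,

$$
|\partial|f=if',\qquad f=2iP\operatorname{Im}f,\qquad \int fh=0,\qquad \operatorname{Re}\langle f,h\rangle=2\int\operatorname{Im}f\operatorname{Im}h .
$$

We quote two facts. Both are also used in [7].

**(A) Local existence** [8, Theorem 1 and the comments following it]. Let $m\ge3$. Consider data in $\mathcal X^m$ with $|W_\alpha|\le\frac12$ and with Taylor coefficient $A\ge\frac12$. (The function $A$ is defined in Lemma 3; it is $g+\underline a$ in [8].) Then (1) has a unique solution, continuous in $\mathcal X^m$, for a time that depends only on the $\mathcal X^2$ norms of the data.

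In [8], $R$ is bounded and is measured in homogeneous norms. This gives the same class, because for $|W_\alpha|\le\frac12$ the low-frequency part of $R=Q_\alpha-RW_\alpha$ yields

$$
\|R\|_0\lesssim\|Q\|_{\dot H^{1/2}}+\|R\|_{\dot H^{1/2}}.\tag{5}
$$

**(B) Benjamin–Ono bounds** [1]. For integers $k\ge3$, equation (2) is globally well posed in $H^k$, and $\sup_t\|U(t)\|_k\le C(\|U_0\|_k)$.

We also use three elementary inequalities. Let $s>\frac12$ and $\sigma\ge0$. The first is

$$
\|fh\|_\sigma\lesssim\|f\|_\sigma\|h\|_s+\|f\|_s\|h\|_\sigma.\tag{6}
$$

If $h$ is holomorphic, then

$$
\|P[f\bar h]\|_\sigma\lesssim\|f\|_\sigma\|h\|_s,\qquad \|P[f\bar h']\|_\sigma\lesssim\|f\|_{\sigma+1}\|h\|_s.\tag{7}
$$

If $\Lambda$ is a multiplier whose symbol satisfies $|\ell'(\xi)|\lesssim\langle\xi\rangle^{k-1}$ with $k\ge1$, then

$$
\|[\Lambda,f]h\|_\sigma\lesssim\|f\|_{s+1}\|h\|_{k+\sigma-1}+\|f\|_{k+\sigma}\|h\|_s.\tag{8}
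$$

Each follows from Young's inequality, the bound $\|\hat h\|_{L^1}\lesssim\|h\|_s$, and a pointwise bound at the output frequency $\xi=\xi_1+\xi_2$. For (6), use $\langle\xi\rangle^\sigma\lesssim\langle\xi_1\rangle^\sigma+\langle\xi_2\rangle^\sigma$. In (7) we have $\xi\le0\le\xi_2$, so $|\xi_1|=|\xi|+|\xi_2|$. For (8), use

$$
\langle\xi\rangle^\sigma|\ell(\xi)-\ell(\xi_2)|\lesssim|\xi_1|\langle\xi_2\rangle^{k+\sigma-1}+\langle\xi_1\rangle^{k+\sigma}.
$$

## 3. Exact identities

Consider a solution in $\mathcal X^3$ with $|W_\alpha|\le\frac12$. Put

$$
Z=\alpha+W,\qquad Y=1-\frac1{Z_\alpha},\qquad J=|Z_\alpha|^2,\qquad
\mathbf b=2\operatorname{Re}P[B(1-\bar Y)],\qquad D_t=\partial_t+\mathbf b\,\partial_\alpha .
$$

**Lemma 3.** *Define*

$$
M=2\operatorname{Re}P[B\bar Y_\alpha-Y\bar B_\alpha],\qquad
\mathbf a=2\operatorname{Im}P[B\bar R_\alpha+\tfrac i2R\bar W_\alpha],\qquad
A=1+\operatorname{Re}R+\mathbf a.
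$$

*Then*

$$
D_tZ=\bar R+\operatorname{Im}W,\qquad D_t\operatorname{Re}Q=\operatorname{Im}(Q-W)+\tfrac12|R|^2,\tag{9}
$$

$$
D_tY+J^{-1}R_\alpha=(1-Y)M-Y\operatorname{Im}Y,\qquad D_tR+i(R-AY)=-i\mathbf a.\tag{10}
$$

*Proof.* We use the rule $P\bar h=\bar h-\overline{Ph}$ three times. First, it gives $F=\mathbf b-\bar B(1-Y)$, so (1) becomes

$$
D_tZ=\bar B-\tfrac i2W,\qquad D_tQ=i(W-Q)+\bar BR-PS,\qquad S:=|R|^2+\operatorname{Im}(W\bar R).
$$

Since $\operatorname{Re}PS=S/2$, this proves (9).

Second, the rule gives $\mathbf b_\alpha=2\operatorname{Re}\big(B_\alpha(1-\bar Y)\big)-M$. Differentiating the equation for $Z$, we get

$$
\begin{aligned}
D_tY=(1-Y)^2D_tZ_\alpha&=(1-Y)\big[(1-Y)\bar B_\alpha-\tfrac i2Y-\mathbf b_\alpha\big]\\
&=(1-Y)\big[M-(1-\bar Y)B_\alpha-\tfrac i2Y\big].
\end{aligned}
$$

Substituting $(1-Y)B_\alpha=(1-Y)R_\alpha-\frac i2Y$ gives the first equation in (10).

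Third, $S_\alpha=h+\bar h$ with $h=B\bar R_\alpha+\frac i2R\bar W_\alpha$, so $PS_\alpha=\bar h+i\mathbf a$. From $Q_\alpha=RZ_\alpha$,

$$
\begin{aligned}
Z_\alpha D_tR=(D_tQ)_\alpha-R(D_tZ)_\alpha
&=i(W_\alpha-Q_\alpha)+\bar BR_\alpha+\tfrac i2RW_\alpha-\bar h-i\mathbf a\\
&=i(1+\operatorname{Re}R)W_\alpha-iQ_\alpha-i\mathbf a .
\end{aligned}
$$

Dividing by $Z_\alpha$ gives the second equation in (10). ∎

Write $Z=X+i\eta$ and $Q=\psi+i\theta$, so that $\psi_\alpha=|\partial|\theta$. Let $df=f_\alpha\,d\alpha$. When $f,h\in\dot H^{1/2}$, the integral $\int f\,dh=-\int h\,df$ is understood by duality. The next quantity is twice the difference of energy and horizontal momentum; compare [9, Section 2].

**Lemma 4.** *The following quantity is conserved:*

$$
\mathcal C=\int\theta\,d\psi+(\eta^2-2\eta)\,d\psi+\tfrac13\eta^3\,dX .
$$

*Proof.* Write $R=u_1-iu_2$, so that $D_tX=u_1+\eta$ and $D_t\eta=u_2$ by (9). From $dQ=R\,dZ$,

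$$
d\theta=u_1\,d\eta-u_2\,dX,\qquad \Omega:=\operatorname{Im}(R\,dQ)=|R|^2d\eta-2u_2\,d\psi .
$$

The formula $\frac d{dt}\int f\,dh=\int D_tf\,dh-D_th\,df$ and (9) give

$$
\frac d{dt}\int\tfrac13\eta^3dX=-\int\eta^2d\theta,\qquad
\frac d{dt}\int(\eta^2-2\eta)\,d\psi=\int(\eta^2-2\eta)\,d\theta+(1-\eta)\Omega .
$$

For the first term, note that $\mathbf bQ_\alpha^2=(\bar R+\eta-W_t)RQ_\alpha$, and that $\int W_tRQ_\alpha=0$ by holomorphy. Since $\int\theta\,d\psi=\|\psi\|^2_{\dot H^{1/2}}$,

$$
\frac d{dt}\int\theta\,d\psi=-2\int\psi_t\,d\theta=-2\int D_t\psi\,d\theta+\operatorname{Im}\int\mathbf bQ_\alpha^2\,d\alpha=\int2\eta\,d\theta+\eta\,\Omega .
$$

The three derivatives sum to $\int\Omega=\operatorname{Im}\int RQ_\alpha\,d\alpha=0$. ∎

## 4. Three estimates

### 4.1. Long-wave variables

Set $x=\epsilon\alpha$, $\tau=\epsilon^2t$, and

$$
(W,Q,V^\epsilon,B,\mathbf b)=\epsilon\,(w,q,v,\beta,b),\qquad (Y,R)=\epsilon^2(y,r),\qquad \mathbf a=\epsilon^4a .
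$$

Thus

$$
y=\frac{w_x}{1+\epsilon^2w_x},\qquad r=\frac{q_x}{1+\epsilon^2w_x},\qquad \beta=\epsilon r-\tfrac i2w,\qquad J^{-1}=|1-\epsilon^2y|^2,
$$

$$
b=2\operatorname{Re}(\beta-\epsilon^2P[\beta\bar y]),\qquad a=2\operatorname{Im}P[\beta\bar r_x+\tfrac i2r\bar w_x],\qquad A=1+\epsilon^2A_1,
$$

where $A_1=\operatorname{Re}r+\epsilon^2a$. Also $F=\epsilon\beta+\epsilon^3\phi$ with $\phi=P[\bar\beta y-\beta\bar y]$. System (1) becomes

$$
\begin{aligned}
w_\tau+\epsilon^{-1}q_x&=G:=\tfrac i2ww_x-(1+\epsilon^2w_x)\phi,\\
q_\tau+i\epsilon^{-2}(q-w)&=K:=-(\beta+\epsilon^2\phi)q_x-P\big[\epsilon|r|^2+\operatorname{Im}(w\bar r)\big].
\end{aligned}\tag{11}
$$

With $D_\tau=\partial_\tau+b\,\partial_x$, equations (10) become

$$
\begin{aligned}
D_\tau y+\epsilon^{-1}J^{-1}r_x&=\mu:=2(1-\epsilon^2y)\operatorname{Re}P[\beta\bar y_x-y\bar\beta_x]-y\operatorname{Im}y,\\
D_\tau r+i\epsilon^{-2}(r-Ay)&=-ia .
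\end{aligned}\tag{12}
$$

The function $u=\operatorname{Im}v=-U(\tau,x-\tau/\epsilon)$ solves $u_\tau+\epsilon^{-1}u_x=(|\partial|u-u^2/2)_x$. Multiplying by $|\partial|u-u^2/2$ shows that

$$
\mathcal I(u)=\int u|\partial|u-\tfrac13u^3\,dx
$$

is conserved. Applying $2iP$ to the equation for $u$ gives

$$
v_\tau=i(\epsilon^{-1}|\partial|-|\partial|^2)v+G_0(v),\tag{13}
$$

where, for holomorphic $f$,

$$
G_0(f)=-iP[(\operatorname{Im}f)^2]_x=\tfrac i2\big(ff_x-P[|f|^2]_x\big).
$$

By (B), $\|v\|_3\lesssim1$ for all time.

Put $\gamma=\frac12+\delta\le1$. The hypothesis on $\delta$ says exactly that $\gamma(1-\frac1m)>\frac12$. We can therefore fix $s\in(\frac12,1)$ so close to $\frac12$ that

$$
\nu:=\min\Big\{\gamma\Big(1-\frac{s+2}m\Big),\ \gamma\Big(1-\frac{s+1/2}m\Big)-\frac12\Big\}>0 .
$$

For $\delta=\frac12$ one can take $s=\frac34$. We follow three quantities:

$$
\begin{aligned}
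N&=\|w\|_m+\epsilon^{1/2}\|r\|_{m-1/2}&&\text{(top norm)},\\
\Delta&=\|w-v\|_0+\epsilon^{1/2}\|q-v\|_{\dot H^{1/2}}&&\text{(error)},\\
\kappa&=\|w\|_{s+2}+\|r\|_s+\epsilon^{1/2}\|r\|_{s+1}&&\text{(control norm)}.
\end{aligned}
$$

By scaling, (3) and (4) together are equivalent to

$$
\Delta\lesssim\epsilon^\gamma,\qquad N\lesssim1.\tag{14}
$$

Here the lowest-order parts of $N$ come from (3) and from (5), which holds equally for $(q,r)$.

**Standing assumption for Lemmas 5 and 6.** We have $\kappa\le\kappa_*$ on $[0,\tau_1]$, and $\epsilon$ is small in terms of $\kappa_*,m,s$. Constants depend on $\kappa_*,L,m,s$, but not on $\epsilon$, $\tau_1$ or $N$.

### 4.2. The energy estimate

**Lemma 5.** *On $[0,\tau_1]$ we have $N(\tau)\lesssim e^{C\tau}(1+N(0))$.*

*Proof.* Let $n=m-1\ge2$.

*Coefficients.* By (6) and the geometric series,

$$
\|y-w_x\|_\sigma+\|J^{-1}-1\|_\sigma\lesssim\epsilon^2\|w_x\|_\sigma\qquad(\sigma\ge0).\tag{15}
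$$

By (6) and the first bound in (7),

$$
\|b\|_\sigma\lesssim\|\beta\|_\sigma,\qquad
\|a\|_\sigma\lesssim\epsilon^{-1/2}\|\beta\|_\sigma+\|r\|_\sigma,\qquad
\|\mu\|_\sigma\lesssim\|\beta\|_\sigma+\|y\|_\sigma .
$$

Since $\|\beta\|_\sigma\le\|w\|_\sigma+\epsilon\|r\|_\sigma$, it follows that

$$
\begin{aligned}
\|(y,\mu,\beta,b)\|_{s+1}+\epsilon^{1/2}\|(r,a,A_1)\|_{s+1}&\lesssim1,\\
\|(y,\mu)\|_n+\|b\|_{n+1/2}+\epsilon^{1/2}\|(r,a,A_1)\|_{n+1/2}&\lesssim N.
\end{aligned}\tag{16}
$$

In particular $|W_\alpha|\le\frac12$ and $\frac12\le A,J\le2$.

*The weight.* Because $\|r\|_s\le\kappa_*$, equations (11) and (12) show that $w_\tau$, $r_\tau$, $D_\tau r$ and $D_\tau y$ are $O(\epsilon^{-2})$ in $H^s$. In each term of $a_\tau$, (7) lets us put the $x$-derivative on the factor that has no $\tau$-derivative. Hence $\|a_\tau\|_s+\|D_\tau a\|_s\lesssim\epsilon^{-5/2}$. The formulas for $A$ and $J$ now give

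$$
\|D_\tau(AJ)\|_{L^\infty}\lesssim1.\tag{17}
$$

*The energy.* Let $\Lambda$ have symbol $\min(|\xi|,j)^n$, and let $\tilde\Lambda=|\partial|^{1/2}\Lambda$. The cutoff $j\ge1$ justifies the computation at the available regularity. All bounds are uniform in $j$. From (12),

$$
D_\tau\Lambda y+\epsilon^{-1}J^{-1}\Lambda r_x=f_1,\qquad
D_\tau\tilde\Lambda r+i\epsilon^{-2}\big(\tilde\Lambda r-|\partial|^{1/2}(A\Lambda y)\big)=f_2,
$$

where

$$
\begin{aligned}
f_1&=\Lambda\mu-[\Lambda,b]y_x-\epsilon^{-1}[\Lambda,J^{-1}-1]r_x,\\
f_2&=-i\tilde\Lambda a-[\tilde\Lambda,b]r_x+i|\partial|^{1/2}[\Lambda,A_1]y .
\end{aligned}
$$

By (8) and (15), the four commutators satisfy

$$
\begin{aligned}
\|[\Lambda,b]y_x\|_0&\lesssim\|b\|_{s+1}\|y\|_n+\|b\|_n\|y\|_{s+1},\\
\epsilon^{-1}\|[\Lambda,J^{-1}-1]r_x\|_0&\lesssim\epsilon\|w\|_{s+2}\|r\|_n+\epsilon\|w\|_m\|r\|_{s+1},\\
\|[\tilde\Lambda,b]r_x\|_0&\lesssim\|b\|_{s+1}\|r\|_{n+1/2}+\|b\|_{n+1/2}\|r\|_{s+1},\\
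\|[\Lambda,A_1]y\|_{1/2}&\lesssim\|A_1\|_{s+1}\|y\|_n+\|A_1\|_{n+1/2}\|y\|_s .
\end{aligned}
$$

So (16) gives $\|f_1\|_0+\epsilon^{1/2}\|f_2\|_0\lesssim N$. Define

$$
E_j=\int AJ|\Lambda y|^2+\epsilon|\tilde\Lambda r|^2\,dx,
$$

and differentiate it using $\frac d{d\tau}\int f=\int(D_\tau f+b_xf)$. The singular terms are

$$
\frac2\epsilon\operatorname{Re}\Big(-\langle A\Lambda y,\Lambda r_x\rangle+\langle iA\Lambda y,|\partial|\Lambda r\rangle-\langle i\tilde\Lambda r,\tilde\Lambda r\rangle\Big).
$$

They vanish because $|\partial|r=ir_x$. Every other term contains $D_\tau(AJ)$, $b_x$, $f_1$ or $f_2$, and is $O(N^2)$ by the bounds above.

Integrate in time and let $j\to\infty$. Since $\|(w,y,r)\|_0\lesssim1$, (15) gives $1+\lim_jE_j\approx1+N^2$. Therefore

$$
N(\tau)^2\lesssim1+N(0)^2+\int_0^\tau N^2,
$$

and Gronwall's inequality finishes the proof. ∎

### 4.3. The error estimate

**Lemma 6.** *On $[0,\tau_1]$ we have*

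$$
\Delta(\tau)\lesssim\Delta(0)+\epsilon+\int_0^\tau\big(\Delta+\epsilon+\epsilon\|r\|_1\big).
$$

*Proof.* We have $\|q_x\|_0\lesssim1$, $\|q_x\|_1\lesssim\|r\|_1\lesssim\epsilon^{-1/2}$ and $\|(\beta,\phi)\|_1\lesssim1$. By (15),

$$
\phi=\tfrac i2P[\bar wy+w\bar y]+\epsilon P[\bar ry-r\bar y]=\tfrac i2P[|w|^2]_x+O_{L^2}(\epsilon).
$$

Since $H^1$ is an algebra, the right-hand sides in (11) satisfy

$$
\|G-G_0(w)\|_0\lesssim\epsilon,\qquad\|K\|_1\lesssim\|r\|_1.\tag{18}
$$

*The error in $w$.* Put $k=\epsilon|\xi|$, and let $\omega\ge0$ be the Fourier multiplier defined by $\omega^2+\omega=k$. Then

$$
0\le\omega\le k,\qquad 0\le\omega-k+k^2=\omega^2(k+\omega)\le2k^3 .
$$

The slow mode is $z=w+\omega q$. By (11) and $q_x=-i|\partial|q$,

$$
z_\tau=i\epsilon^{-2}\omega z+G+\omega K .
$$

Moreover $\|z-w\|_0\lesssim\epsilon$ and $\|z-w\|_1\lesssim\epsilon\|r\|_1\lesssim1$. Hence $\|G_0(z)-G_0(w)\|_0\lesssim\epsilon\|r\|_1$.

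Now subtract (13). The difference of the linear operators contributes $i\epsilon^{-2}(\omega-k+k^2)v$, whose $L^2$ norm is at most $2\epsilon\|v\|_3$. With (18) we obtain

$$
(z-v)_\tau=i\epsilon^{-2}\omega(z-v)+G_0(z)-G_0(v)+O_{L^2}\big(\epsilon+\epsilon\|r\|_1\big).
$$

The operator $i\omega$ is skew-adjoint. With $p=\operatorname{Im}(z-v)$,

$$
\operatorname{Re}\langle G_0(z)-G_0(v),z-v\rangle=-2\int p\,\big(up+\tfrac12p^2\big)_x=-\int u_xp^2.\tag{19}
$$

Thus $\frac d{d\tau}\|z-v\|_0\lesssim\|z-v\|_0+\epsilon+\epsilon\|r\|_1$. Integrating and using $\|z-w\|_0\lesssim\epsilon$ gives the claimed bound for $\|w-v\|_0$.

*The error in $q$.* In the long-wave variables,

$$
\epsilon^{-2}\mathcal C=\|\operatorname{Im}q\|_{\dot H^{1/2}}^2-2\int\operatorname{Im}w\,|\partial|\operatorname{Im}q+\frac13\int(\operatorname{Im}w)^3+O(\epsilon).
$$

Since $\|q_x\|_0\lesssim1$, replacing $\operatorname{Im}w$ by $u$ costs $O(\|w-v\|_0)$. Completing the square then gives

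$$
\epsilon^{-2}\mathcal C+\mathcal I(u)=\tfrac12\|q-v\|_{\dot H^{1/2}}^2+O\big(\epsilon+\|w-v\|_0\big).
$$

The left side is constant in time by Lemma 4. Compare times $0$ and $\tau$, and multiply by $\epsilon$:

$$
\epsilon\|(q-v)(\tau)\|^2_{\dot H^{1/2}}\lesssim\Delta(0)^2+\epsilon\big(\epsilon+\Delta(0)+\|(w-v)(\tau)\|_0\big).
$$

Therefore $\Delta(\tau)\lesssim\Delta(0)+\epsilon+\|(w-v)(\tau)\|_0$, and the lemma follows. ∎

### 4.4. Interpolation

Let $\Pi_\lambda$ be the projection onto $|\xi|\le\lambda$. The next lemma needs no assumption on $\kappa$.

**Lemma 7.** *For $\lambda\ge1$ and $\frac12\le\sigma\le m$,*

$$
\|w-\Pi_\lambda v\|_\sigma+\epsilon^{1/2}\|r-\Pi_\lambda v_x\|_{\sigma-1/2}\lesssim\lambda^\sigma\big(\Delta+\lambda^{-m}N+\epsilon^2N^2\big).
$$

*Proof.* Write

$$
\begin{aligned}
w-\Pi_\lambda v&=\Pi_\lambda(w-v)+(1-\Pi_\lambda)w,\\
r-\Pi_\lambda v_x&=\Pi_\lambda(q-v)_x+(1-\Pi_\lambda)r-\epsilon^2\Pi_\lambda(rw_x).
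\end{aligned}
$$

The first term in each line contributes $O(\lambda^\sigma\Delta)$, and the second contributes $O(\lambda^{\sigma-m}N)$. For the last term use $\epsilon^{1/2}\|rw_x\|_0\lesssim N^2$. ∎

## 5. Proof of Theorem 1

Take $\lambda=\epsilon^{-\gamma/m}\le\epsilon^{-1/3}$, and put $\Theta=\Delta+\epsilon^\gamma(1+N)^2$. The right side in Lemma 7 is then $O(\lambda^\sigma\Theta)$. The case $\sigma=\frac32$ gives

$$
\epsilon\|r\|_1\lesssim\epsilon+\epsilon^{1/2}\lambda^{3/2}\Theta\lesssim\Theta.\tag{20}
$$

The cases $\sigma=s+2$ and $\sigma=s+\frac12$ give

$$
\kappa\le3\|v\|_3+C\big(\lambda^{s+2}+\epsilon^{-1/2}\lambda^{s+1/2}\big)\Theta\le3\|v\|_3+C\epsilon^{\nu-\gamma}\Theta.\tag{21}
$$

By (B), we can choose $\kappa_*=\kappa_*(L)\ge3\sup_\tau\|v\|_3+2$. By (14), $\Theta(0)\lesssim\epsilon^\gamma$, so $\kappa(0)\le\kappa_*-1$ for small $\epsilon$. In particular (A) applies to the data, by (16).

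Suppose that the solution exists and satisfies $\kappa\le\kappa_*$ on $[0,\tau_1]\subset[0,T]$. Lemma 5 gives $N\lesssim e^{CT}$. Lemma 6 and (20) then give

$$
\Delta(\tau)\lesssim e^{CT}\epsilon^\gamma+\int_0^\tau\Delta .
$$

By Gronwall's inequality, with a larger $C$,

$$
N\lesssim e^{CT},\qquad \Delta\le\Theta\lesssim e^{CT}\epsilon^\gamma.\tag{22}
$$

Now (21) yields

$$
\kappa\le\kappa_*-2+Ce^{CT}\epsilon^\nu\le\kappa_*-1,
$$

provided $\epsilon\le e^{-C'(1+T)}$ with $C'$ large.

On $[0,\tau_1]$ the $\mathcal X^m$ norms are bounded by (22), and $|W_\alpha|\le\frac12$, $A\ge\frac12$. So (A) and the continuity of $\kappa$ extend the solution, with $\kappa\le\kappa_*$, to all of $[0,T]$. Undoing the scaling turns (22) into the conclusion of the theorem. ∎

## 6. Proof of Corollary 2

**Part (b).** Take $U_0(x)=-\epsilon^{-1}\operatorname{Im}W_0(x/\epsilon)$. Then $\|U_0\|_m\lesssim1$ and $V^\epsilon(0)=W_0$. So (3) holds with $\delta=\frac12$, and Theorem 1 applies.

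**Part (a).** Take $w_0=q_0=\Pi_{1/\epsilon}v(0)$. Then $\Delta(0)\lesssim\epsilon^m$ and $r_0=y_0$. By (15),

$$
\|r_0\|_{m-1/2}\lesssim\|w_0\|_{m+1/2}\lesssim\epsilon^{-1/2}.
$$

So (14) holds with $\gamma=1$, and Theorem 1 applies. This completes the proof of the theorems of [7].

**The $T$-independent constant in (a).** For this refinement we truncate the data at a lower frequency, in the manner of Bona and Smith [3]. Let $1\le\lambda_0\le1/\epsilon$, and let $\tilde v$ be the profile generated by the data $\Pi_{\lambda_0}U_0$. By (B), $\|\tilde v\|_m\lesssim1$ for all time. Take $w_0=q_0=\tilde v(0)$.

Let $\tilde\Delta$ be the error relative to $\tilde v$, and let $N^+$ be $N$ with $m+1$ in place of $m$. As above, $N(0)\lesssim1$ and $N^+(0)\lesssim\lambda_0$, while $\tilde\Delta(0)=0$. Apply Section 5 with $\tilde v$ and $\gamma=1$, and then Lemma 5 at level $m+1$. On $[0,T]$ this gives

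$$
\tilde\Delta\le\Gamma\epsilon,\qquad N^+\le\Gamma\lambda_0,
$$

where $\Gamma=e^{C(1+T)}$ is independent of $\lambda_0$.

Choose $\lambda=(\Gamma\epsilon)^{-1/m}$ and $\lambda_0=\lambda/\Gamma$. This is admissible when $\epsilon\le\Gamma^{-m-1}$. Lemma 7 at level $m+1$, with $\sigma=m$, gives

$$
N\lesssim\big(1+(\epsilon\lambda)^{1/2}\big)\|\tilde v\|_m+\lambda^m\big(\Gamma\epsilon+\lambda^{-m}+\epsilon^2\lambda^2\big)\lesssim1,
$$

uniformly in $T$.

It remains to compare $\tilde v$ with $v$. Both solve (13), so (19) with $z=\tilde v$ gives

$$
\|\tilde v-v\|_0\lesssim e^{CT}\lambda_0^{-m}=e^{CT}\Gamma^{m+1}\epsilon .
$$

Interpolation with $H^1$ gives $\epsilon^{1/2}\|\tilde v-v\|_{\dot H^{1/2}}\lesssim(\epsilon\|\tilde v-v\|_0)^{1/2}$. Hence $\Delta\le e^{C'(1+T)}\epsilon$, as required. ∎

## References

1. L. Abdelouhab, J. L. Bona, M. Felland and J.-C. Saut, *Nonlocal models for nonlinear, dispersive waves*, Physica D 40 (1989), 360–392.
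2. F. Béthuel, P. Gravejat, J.-C. Saut and D. Smets, *On the Korteweg–de Vries long-wave approximation of the Gross–Pitaevskii equation I*, arXiv:0810.4417.
3. J. L. Bona and R. Smith, *The initial-value problem for the Korteweg–de Vries equation*, Philos. Trans. Roy. Soc. London A 278 (1975), 555–601.
4. D. Chiron and F. Rousset, *The KdV/KP-I limit of the nonlinear Schrödinger equation*, arXiv:0810.3868.
5. A. S. Dosaev, M. I. Shishina and Yu. I. Troitskaya, *Numerical simulation of solitary gravity waves on deep water with constant vorticity*, arXiv:2006.00379.
6. J. K. Hunter, M. Ifrim and D. Tataru, *Two dimensional water waves in holomorphic coordinates*, Comm. Math. Phys. 346 (2016), 483–552.
7. M. Ifrim, J. Rowan, D. Tataru and L. Wan, *The Benjamin–Ono approximation for 2D gravity water waves with constant vorticity*, Ars Inveniendi Analytica (2022), Paper No. 3; arXiv:2108.08964.
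8. M. Ifrim and D. Tataru, *Two-dimensional gravity water waves with constant vorticity, I: Cubic lifespan*, Anal. PDE 12 (2019), 903–967; arXiv:1510.07732.
9. J. Rowan and L. Wan, *Two dimensional solitary water waves with constant vorticity, Part I: the deep gravity case*, arXiv:2305.04483.
10. V. I. Shrira, *On the nonlinear waves on the surface of constant vorticity fluid layer*, Soviet Phys. Dokl. 31 (1986), 107–109.
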